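\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\covrad}{cov\,rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Pointwise approximate Carathéodory theorem\\ and application to Delaunay refinement of coarse samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a given point of a simplex in the unit ball can be approximated by an average of $k$ vertices.
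Tinarrage found the optimal bound for the worst point of the simplex.
For every point, we determine the exact worst-case mean squared error of an unbiased random average, as an explicit function of the barycentric coordinates.
We also determine the worst-case squared distance to the nearest average, up to an additive error of $17/(4k^2)$ in every dimension.
The main ingredient is a necessary and sufficient condition for the existence of a fixed-size sampling design with given marginals and with covariances of Hájek's product form.
As an application, we remove the density assumption from Tinarrage's contraction theorem for spherical Delaunay refinement.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $\sigma=\{v_0,\dots,v_d\}$ be contained in the unit ball $B^d\subset\R^d$.
A \emph{$k$-fold barycenter} of $\sigma$ is an average of $k$ of its vertices, not necessarily distinct.
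Tinarrage \cite[Theorem~3]{Tinarrage} proved that every $y\in\conv(\sigma)$ has a $k$-fold barycenter within distance
\begin{equation}\label{eq:R}
R_{d,k}=\sqrt{\frac{s(d+1-s)}{dk^2}},\qquad s=\min\left\{k,\left\lfloor\frac{d+1}{2}\right\rfloor\right\}.
\end{equation}
The constant is attained, but only at special points of special simplices.
When a convex combination is to be sparsified, its coefficients $\lambda$ are known in advance.
One then wants the best bound for this particular $\lambda$.

The purpose of this paper is to find that bound.
For unbiased random barycenters, which are the objects of Maurey's empirical method, we compute it exactly (\cref{thm:mean}).
The optimal distribution does not depend on the vertices.
For the nearest barycenter, we compute the squared error up to an additive $O(1/k^2)$, uniformly in $d$ and $\lambda$ (\cref{thm:det}).
Maximizing the first bound over $\lambda$ gives back \cref{eq:R}.
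For evenly spread coefficients in high dimension, the squared error drops by one third (\cref{rem:example}).

Random barycenters also behave well under radial projection.
We use this to show that the Delaunay refinements of \cite{Tinarrage} converge from every admissible subset of the sphere, at the rates of the Euclidean covering estimates (\cref{thm:contraction,cor:iterated}).

\subsection{Related work}

\subsubsection{Approximate Carathéodory theorem}

Maurey's method \cite{Pisier} averages $k$ independent random vertices and has mean squared error at most $1/k$.
Tinarrage's bound comes from a rounding inequality \cite[Lemma~7]{Tinarrage}: if $p\in[0,1]^{d+1}$ has integer sum $r$, then some $0/1$ vector $Z$ with sum $r$ satisfies
\begin{equation}\label{eq:uniform}
\Big\|\sum_i(Z_i-p_i)v_i\Big\|^2\leq\frac{r(d+1-r)}{d}.
\end{equation}
The work closest to ours is that of Pinasco \cite{Pinasco}, who simplified the proof and found the equality cases.
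He also showed that \cref{eq:uniform} holds in expectation for a random $Z$ with mean $p$ whose law is independent of the vertices \cite[Theorem~1.2]{Pinasco}.
When $2\leq r\leq d-1$ and $p$ is not constant, he proved by compactness that the right-hand side can be lowered, without saying by how much.
We identify the optimal value for every $p$.

When the $k$ selected vertices may carry unequal weights, Wang and Li \cite{WangLi} obtain the sharp variance factor $(d+1-k)/(dk)$, also under linear side constraints; they credit the unconstrained factor to concurrent work of Zhang.
Their estimate does not concern equal-weight averages.
We return to it in \cref{subsec:cylinder}.

\subsubsection{Sampling designs}

In survey sampling, a random $0/1$ vector $Z$ with constant sum and mean $p$ is a \emph{fixed-size design} with inclusion probabilities $p$.
Covariances of the product form
\begin{equation}\label{eq:product}
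\Cov(Z_i,Z_j)=-c_ic_j\qquad(i\neq j),\qquad c_i\geq0,
\end{equation}
go back to Hájek \cite{Hajek64,Hajek81}.
They hold asymptotically for rejective sampling and underlie standard variance approximations \cite{MateiTille}.
Numerical methods for fitting prescribed covariances are studied in \cite{Bondesson}.

The same form appears in \cite[Lemma~6]{Tinarrage} and \cite[Section~3.3]{Pinasco} as a necessary condition at a global maximizer of the rounding error.
We determine all the vectors $p\in(0,1)^{d+1}$ for which \cref{eq:product} can be realized exactly (\cref{thm:design}).
We are not aware of an earlier existence theorem of this generality.

\subsubsection{Delaunay refinement}

Tinarrage considers four ways of inserting points into a spherical Delaunay triangulation, each with a Euclidean covering constant $\alpha<1$.
If the covering radius $\rho$ is at most $\pi/3$, he proves that one refinement reduces it to at most $\alpha\rho/\cos\rho$ \cite[Theorem~2]{Tinarrage}.
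This gives convergence when, in addition, $\cos\rho>\alpha$.
We need neither condition.

\subsection{Overview}

\Cref{sec:statements} states the two pointwise theorems and derives the contraction theorem.
\Cref{sec:design} constructs the designs with product covariance; its key step is the minimum principle of \cref{lem:hessian}.
The pointwise theorems are proved in \cref{sec:caratheodory}.
\Cref{sec:notation} lists the notation, and \cref{sec:additional} collects three deferred proofs.

\section{Pointwise bounds and spherical refinements}\label{sec:statements}

\subsection{The error function}\label{subsec:phi}

For integers $d\geq1$ and $0\leq r\leq d+1$, let $\Delta_{d,r}$ be the set of vectors $p\in[0,1]^{d+1}$ with sum $r$.
To $p\in\Delta_{d,r}$ we associate
\[
w_i=p_i(1-p_i),\qquad \delta_i=\min\{p_i,1-p_i\},\qquad W(p)=\sum_{i=0}^dw_i,\qquad \ell(p)=\sum_{i=0}^d\delta_i.
\]
If $\ell(p)\geq1$, there is a unique $t\geq1$ such that
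\begin{equation}\label{eq:t}
\sum_{i=0}^d\sqrt{1-\frac{4w_i}{t}}=d-1.
\end{equation}
Indeed, the left-hand side is strictly increasing in $t$, equals $d+1-2\ell(p)$ at $t=1$, and tends to $d+1$.
The numbers $\tau_i=\frac12\big(1-\sqrt{1-4w_i/t}\big)$ then satisfy
\begin{equation}\label{eq:tau}
0\leq\tau_i\leq\frac12,\qquad\sum_{i=0}^d\tau_i=1,\qquad t\,\tau_i(1-\tau_i)=w_i.
\end{equation}
If $\ell(p)=1$, then $t=1$ and $\tau_i=\delta_i$.
If $\ell(p)>1$, then $t>1$ and all $\tau_i<1/2$.
We define
\[
\Phi(p)=\begin{cases}\ell(p)\big(2-\ell(p)\big)&\text{if }\ell(p)\leq1,\\ t&\text{if }\ell(p)\geq1.\end{cases}
\]

\begin{lemma}[proof in \cref{subsec:proof_phi}]\label{lem:phi}
For every $p\in\Delta_{d,r}$,
\[
W(p)\leq\Phi(p)\leq W(p)+\frac12\qquad\text{and}\qquad\Phi(p)\leq\frac{r(d+1-r)}{d}.
\]
\end{lemma}

\subsection{Pointwise covering theorems}

Fix $k\geq1$ and barycentric coordinates $\lambda\in\Delta_{d,1}$.
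Let $p$ be the vector of fractional parts
\[
p_i=k\lambda_i-\lfloor k\lambda_i\rfloor.
\]
Its sum is an integer $r\leq\min\{k,d\}$.
Given $\sigma=\{v_0,\dots,v_d\}$, we write $y=\sum_i\lambda_iv_i$.
As in \cite{Tinarrage}, the vertices may be affinely dependent or repeated.

\begin{theorem}[Mean-square theorem, proof in \cref{subsec:mean}]\label{thm:mean}
There is a random vector $N\in\N^{d+1}$ with sum $k$, whose law depends only on $k$ and $\lambda$, such that for every $\sigma\subset B^d$ the $k$-fold barycenter $x=\frac1k\sum_iN_iv_i$ satisfies
\[
\E[x]=y,\qquad\E\|x-y\|^2\leq\frac{\Phi(p)}{k^2}.
\]
This is optimal for every $d$, $k$ and $\lambda$: there is a $\sigma\subset B^d$ for which every random $k$-fold barycenter $x$ with mean $y$ has $\E\|x-y\|^2\geq\Phi(p)/k^2$.
\end{theorem}

Since $r\leq k$, \cref{lem:phi} gives $\Phi(p)\leq k^2R_{d,k}^2$.
Thus \cref{thm:mean} contains \cref{eq:R}, and our proof does not use that bound.
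If $\sigma$ lies in a ball of radius $a$ with any center, the error bound is multiplied by $a^2$.

We now drop unbiasedness and ask for the nearest barycenter.
Define
\[
\Psi_k(\lambda)=k^2\max_{\sigma\subset B^d}\ \min_x\|x-y\|^2,
\qquad
\beta(p)=2\min_{a\in[0,1]}\Big(\sum_{i=0}^dw_i(p_i-a)^2\Big)^{1/2},
\]
where $x$ ranges over the $k$-fold barycenters of $\sigma$.

\begin{theorem}[Distance theorem, proof in \cref{subsec:det}]\label{thm:det}
For every $d$, $k$ and $\lambda$,
\[
W(p)-\beta(p)-\frac14\ \leq\ \Psi_k(\lambda)\ \leq\ \min\big\{\Phi(p),\ W(p)-\beta(p)+4\big\}.
\]
If $\ell(p)<1$, then $\Psi_k(\lambda)=\ell(p)^2$.
\end{theorem}

\begin{remark}\label{rem:example}
Let $d$ be odd, $k=(d+1)/2$ and $\lambda_i=(2i+1)/(d+1)^2$.
The $p_i$ are evenly spaced in $[0,1]$.
Since $\int_0^1u(1-u)\,du=1/6$ and $\int_0^1u(1-u)(1-2u)^2\,du=1/30$, we get
\[
k^2R_{d,k}^2=\frac d4+O(1),\qquad\Phi(p)=\frac d6+O(1),\qquad\Psi_k(\lambda)=\frac d6-\sqrt{\frac d{30}}+O(1).
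\]
In general, the cost of unbiasedness is $\Phi(p)-\Psi_k(\lambda)=\beta(p)+O(1)$.
Unlike \cref{thm:mean}, \cref{thm:det} is not exact: we do not determine its bounded error term for general $p$.
\end{remark}

\subsection{Contraction under refinement}

Let $d\geq2$.
A finite set $X\subset S^d$ is \emph{admissible} if the origin is interior to $\conv(X)$.
Equivalently, its geodesic covering radius $\covrad(X)$ is less than $\pi/2$.
Its Delaunay triangulation is the boundary of $\conv(X)$, with non-simplicial faces triangulated arbitrarily without new vertices.

Following \cite{Tinarrage}, a \emph{refinement} of $X$ adds the radial projections of the following points of each facet: the center of its smallest enclosing ball (\emph{minicenter}), its barycenter (\emph{centroid}), the barycenters of all its faces (\emph{barycentric}), or its $k$-fold barycenters, where $k\geq2$ (\emph{$k$-edgewise}).
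The associated constants are listed in \cref{tab:alpha}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
Refinement&Minicenter&Centroid&Barycentric&$k$-Edgewise\\\hline
$\alpha$&$1/\sqrt2$&$\frac23$ if $d=2$,\quad $\frac{d^2-1}{d^2+1}$ if $d\geq3$&$1/2$&$R_{d,k}$\\\hline
\end{tabular}
\caption{The Euclidean covering constants of \cite[Theorem~1]{Tinarrage}.}
\label{tab:alpha}
\end{table}

We quote two estimates \cite[Propositions~2 and~3]{Tinarrage}.
Suppose that a simplex lies in a ball of radius $a$.
Then each of its points is within $\alpha a$ of a vertex or of the centroid, where $\alpha$ is the centroid constant of its dimension $d\geq2$.
Each of its points is also within $a/2$ of the barycenter of a nonempty face.

\begin{theorem}[Contraction theorem]\label{thm:contraction}
Let $X\subset S^d$ be admissible, and let $X'$ be its minicenter, barycentric or $k$-edgewise refinement.
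Then
\[
\tan\covrad(X')\leq\alpha\tan\covrad(X).
\]
\end{theorem}

Since $\arctan(\alpha\tan\rho)<\alpha\rho/\cos\rho$ for $0<\rho<\pi/2$, this also improves \cite[Theorem~2]{Tinarrage} in the range where that theorem applies.

\begin{corollary}[Iterated refinement]\label{cor:iterated}
Let $X_0\subset S^d$ be admissible, and let $X_n$ be obtained from it by $n$ refinements of one of the four types.
There is a constant $C$, independent of $n$, such that $\covrad(X_n)\leq C\alpha^n$.
Hence the simplices have spherical diameter at most $2C\alpha^n$.
For the three refinements of \cref{thm:contraction}, one can take $C=\tan\covrad(X_0)$.
\end{corollary}

For those three refinements, the corollary follows by iteration.
The centroid case is treated in \cref{subsec:centroid}.

\begin{remark}
Equality can hold in \cref{thm:contraction}.
Let $X=\{u_0,\dots,u_{d+1}\}\subset S^d$ be a regular simplex, so that $\tan^2\covrad(X)=d(d+2)$, and let $2\leq k\leq(d+1)/2$.
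Put $o=-u_{d+1}$.
Every sum $x$ of $k$ vertices has $\langle x,o\rangle\leq k/(d+1)$ and $\|x\|^2\geq k(d+2-k)/(d+1)$.
Hence the $k$-edgewise refinement satisfies
\[
\tan^2\covrad(X')\geq\frac{(d+2)(d+1-k)}{k}=R_{d,k}^2\,d(d+2).
\]
\end{remark}

\subsection{Proof of the contraction theorem}

We rely on \cref{lem:angle,lem:barycentric}, which follow the proof.

\begin{proof}[Proof of \cref{thm:contraction}]
Let $\rho=\covrad(X)$.
Each point of $S^d$ is the radial projection of a point $y=\sum_i\lambda_iv_i$ of a facet $\sigma$.
The facet lies in a supporting hyperplane $\langle o,\cdot\rangle=\cos\varphi$, with $o\in S^d$.
No point of $X$ is closer to $o$ than $\varphi$, so $\varphi\leq\rho$.
The facet lies in a ball of radius $\sin\varphi$, and all its points have norm at least $\cos\varphi$.

\paragraph{Case 1: edgewise and barycentric refinements.}
By \cref{thm:mean} or \cref{lem:barycentric}, there is a random point $x\in\conv(\sigma)$, projecting into $X'$, with $\E[x]=y$ and $\E\|x-y\|^2\leq\alpha^2\sin^2\varphi$.
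(The uniform bound of \cite[Theorem~1.2]{Pinasco} would also suffice for edgewise refinement.)
By \cref{lem:angle}, some value of $x$ makes an angle at most $\arctan(\alpha\tan\varphi)$ with $y$.

\paragraph{Case 2: minicenter refinement.}
Since $\sum_i\lambda_i\langle v_i,y\rangle=\|y\|^2$, some vertex satisfies
\begin{equation}\label{eq:vertex}
\cos\angle(v_i,y)\geq\|y\|.
\end{equation}
The minicenter $m$ is a convex combination of the vertices farthest from it.
As these are unit vectors, the squared enclosing radius is $1-\|m\|^2$.
Thus $\langle v_j,m\rangle\geq\|m\|^2$ for all $j$, and
\[
\cos\angle(m,y)\geq\frac{\|m\|}{\|y\|}\geq\frac{\cos\varphi}{\|y\|}.
\]
The smaller angle $\theta$ of the two therefore has $\cos\theta\geq\sqrt{\cos\varphi}$.
This gives $\tan^2\theta\leq1/\cos\varphi-1\leq\frac12\tan^2\varphi$.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $x$ be a random vector with finitely many values, all nonzero, and with mean $y\neq0$.
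The smallest angle $\theta$ between $y$ and a value of $x$ is acute, and $\tan^2\theta\leq\E\|x-y\|^2/\|y\|^2$.
\end{lemma}

\begin{proof}
We have $\|y\|^2=\E\langle x,y\rangle\leq\cos\theta\,\|y\|\,\E\|x\|$.
Hence $\cos\theta>0$ and
\[
\|y\|^2\leq\cos^2\theta\ \E\|x\|^2=\cos^2\theta\,\big(\|y\|^2+\E\|x-y\|^2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:barycentric}
Let $\sigma$ be an affinely independent set in a ball of radius $a$.
Every $y\in\conv(\sigma)$ is the mean of a random face barycenter $x$ with $\E\|x-y\|^2\leq a^2/4$.
\end{lemma}

\begin{proof}
The argument is due to Wegmann \cite{Wegmann}; see also \cite[Section~6]{Pinasco}.
Let $g(y)$ be the minimum of $\E\|x\|^2$ over random face barycenters with mean $y$.
This function is convex, continuous and piecewise affine.
Let $g(y)-\|y\|^2$ attain its maximum $h$ at $y^*$, in the relative interior of a face $F$.
Choose an affine function $f\leq g$ on $F$ with $f(y^*)=g(y^*)$.
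Then $f(y)-\|y\|^2$ is also maximal on $F$ at $y^*$, so it equals $h-\|y-y^*\|^2$ there.
A face barycenter $x\in F$ has $f(x)\leq g(x)\leq\|x\|^2$, hence $h\leq\|x-y^*\|^2$.
The estimate quoted above, applied to $F$, gives $h\leq a^2/4$.
\end{proof}

\section{Sampling designs with product covariance}\label{sec:design}

\subsection{Statement and proof overview}

A \emph{design} for $p\in\Delta_{d,r}$ is a random vector $Z\in\{0,1\}^{d+1}$ with sum $r$ and mean $p$.

\begin{theorem}[proof in \cref{subsec:existence,subsec:necessity}]\label{thm:design}
Let $p\in\Delta_{d,r}$.
\begin{enumerate}
\item[(i)] If $\ell(p)\geq1$, then $p$ has a design with $\Cov(Z)=t\big(\diag(\tau)-\tau\tau^\top\big)$, where $t$ and $\tau$ are as in \cref{eq:t,eq:tau}.
In particular, \cref{eq:product} holds with $c=\sqrt t\,\tau$.
\item[(ii)] If $\ell(p)<1$, $p\in(0,1)^{d+1}$ and $2\leq r\leq d-1$, then no design for $p$ satisfies \cref{eq:product}.
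\end{enumerate}
\end{theorem}

For $r=1$ or $r=d$ the design is unique, and \cref{eq:product} holds with $c_i=p_i$ or $c_i=1-p_i$.
So the theorem covers all $p\in(0,1)^{d+1}$.

To prove (i), we consider
\[
K=\{p\in\Delta_{d,r}\mid\ell(p)\geq1\},\qquad U=\{p\in K\cap(0,1)^{d+1}\mid\ell(p)>1\}.
\]
The set $K$ is compact, and $U$ is open in the hyperplane $\sum_ip_i=r$.
The function $t$ is bounded with closed graph, hence continuous on $K$.
It is smooth on $U$ by the implicit function theorem.
The same holds for $\tau$ and for the desired second moment
\[
M(p)=pp^\top+t\big(\diag(\tau)-\tau\tau^\top\big).
\]
Writing $\one=(1,\dots,1)$, \cref{eq:tau} gives
\begin{equation}\label{eq:linear}
M(p)_{ii}=p_i,\qquad M(p)\one=rp.
\end{equation}
It suffices to show that $M(p)$ lies in the polytope
\[
\mathcal P=\conv\big\{zz^\top\mid z\in\Delta_{d,r}\cap\{0,1\}^{d+1}\big\}.
\]
Indeed, $M(p)=\E[ZZ^\top]$ implies $\E[Z]=p$ by reading the diagonal.
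We check membership directly on $K\setminus U$, and then extend it to $U$ by a minimum principle.

\subsection{Designs near a vertex}\label{subsec:near}

Suppose that $\ell=\ell(p)\leq1$.
Let $H=\{i\mid p_i>1/2\}$, let $L$ be its complement, and write $\delta(A)=\sum_{i\in A}\delta_i$.
The difference $\delta(L)-\delta(H)=r-|H|$ is an integer, and $\delta(L)+\delta(H)=\ell$.
This leaves two possibilities.
In both, $\one_H$ denotes the indicator vector of $H$.

\paragraph{Case 1: $\delta(L)=\delta(H)=\ell/2$.}
If $\ell=0$, we take $Z=p$.
Otherwise, we choose independently $I\in L$ and $J\in H$, each index $i$ having probability $2\delta_i/\ell$, and a Bernoulli variable $\varepsilon$ with mean $\ell/2$.
Then
\begin{equation}\label{eq:swap}
Z=\one_H+\varepsilon(e_I-e_J)
\end{equation}
is a design for $p$.

\paragraph{Case 2: $\ell=1$ and one of $\delta(L)$, $\delta(H)$ vanishes.}
We choose an index $I$ with probabilities $\delta_i$.
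We take $Z=\one_H+e_I$ if $\delta(H)=0$, and $Z=\one_H-e_I$ if $\delta(L)=0$.

\begin{lemma}\label{lem:boundary}
If $\ell(p)=1$, then $M(p)\in\mathcal P$.
\end{lemma}

\begin{proof}
Here $t=1$ and $\tau=\delta$, so we must check that $\Cov(Z_i,Z_j)=-\delta_i\delta_j$ for $i\neq j$.
Call an index \emph{flipped} if $Z$ differs from $\one_H$ there.
The index $i$ is flipped with probability $\delta_i$.
Two indices of the same class are never both flipped, which gives the claim for such pairs and settles Case~2.
In Case~1, indices $i\in L$ and $j\in H$ are both flipped with probability $\frac12(2\delta_i)(2\delta_j)$.
Hence $\Cov(Z_i,1-Z_j)=\delta_i\delta_j$.
\end{proof}

\subsection{A minimum principle}

\begin{lemma}\label{lem:hessian}
Let $Q$ be a symmetric matrix and let $p\in U$.
The Hessian at $p$ of the function $q\mapsto\tr(QM(q))$ is not positive definite on $\one^\perp$.
\end{lemma}

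\begin{proof}
Throughout, $t$, $\tau$ and $w_i$ refer to the point $p$.

\paragraph{Step 1: Normalizing the matrix.}
By \cref{eq:linear}, adding to $Q$ a diagonal matrix or a matrix $u\one^\top+\one u^\top$ changes the function by a linear term.
So we may replace $Q$ by any matrix $G$ with
\[
G_{ii}=0,\qquad G_{ij}=Q_{ij}+u_i+u_j\quad(i\neq j).
\]
We choose $u$ so that $G\tau=0$.
This is the linear system
\[
(1-2\tau_i)u_i+\langle\tau,u\rangle=-\sum_{j\neq i}Q_{ij}\tau_j,\qquad i=0,\dots,d.
\]
It has a solution, because all $\tau_i<1/2$ and its determinant is
\[
\prod_i(1-2\tau_i)\cdot\Big(1+\sum_i\frac{\tau_i}{1-2\tau_i}\Big)>0.
\]

\paragraph{Step 2: Computing the Hessian.}
Since $G$ has zero diagonal,
\[
\tr(GM(q))=q^\top Gq-t(q)\,\tau(q)^\top G\tau(q).
\]
For $\xi\in\one^\perp$, let $\dot t$ and $\dot\tau$ be the derivatives at $p$ in the direction $\xi$, and put $J\xi=\sqrt t\,\dot\tau$.
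As $\sum_i\tau_i(q)=1$, this defines a linear map $J\colon\one^\perp\to\one^\perp$.
From $G\tau=0$ we get
\[
\tau(p+\epsilon\xi)^\top G\,\tau(p+\epsilon\xi)=\epsilon^2\,\dot\tau^\top G\dot\tau+O(\epsilon^3).
\]
Therefore half the Hessian, evaluated at $\xi$, is
\begin{equation}\label{eq:stein}
\xi^\top G\xi-(J\xi)^\top G(J\xi).
\end{equation}

\paragraph{Step 3: The map $J$ is a contraction.}
Put $h_i=1-2p_i$ and $\mu_i=\sqrt t\,(1-2\tau_i)>0$.
Then $\mu_i^2=t-4w_i=h_i^2+t-1$.
Since $t>1$, we have $\kappa=\max_i|h_i|/\mu_i<1$.
Let $\eta=J\xi$.
Differentiating $t\tau_i(1-\tau_i)=p_i(1-p_i)$ gives
\[
\mu_i\eta_i=h_i\xi_i-\frac{\dot t}{t}\,w_i.
\]
We multiply by $\eta_i/w_i$ and sum over $i$.
The last term disappears, because $\sum_i\eta_i=0$.
In the norm $|\xi|_*^2=\sum_i\mu_i\xi_i^2/w_i$, the Cauchy--Schwarz inequality yields
\[
|\eta|_*^2=\sum_i\frac{h_i}{w_i}\,\xi_i\eta_i\leq\kappa\,|\xi|_*\,|\eta|_*.
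\]
Thus $|J\xi|_*\leq\kappa|\xi|_*$, and $J^n\to0$.

\paragraph{Step 4: Conclusion.}
We use the classical argument of Stein \cite{Stein}.
Suppose that the form in \cref{eq:stein} is positive definite.
For every nonzero $\xi\in\one^\perp$,
\[
\xi^\top G\xi>(J\xi)^\top G(J\xi)\geq(J^2\xi)^\top G(J^2\xi)\geq\cdots,
\]
and the terms tend to zero.
Hence $\xi^\top G\xi>0$.
But $\xi=e_0-\tau$ is a nonzero element of $\one^\perp$, and $\xi^\top G\xi=G_{00}=0$.
This is a contradiction.
\end{proof}

\subsection{Proof of existence}\label{subsec:existence}

\begin{proof}[Proof of \cref{thm:design}(i)]
We use induction on $d$, for all $r$ at once.
If $d=1$, then $\ell(p)\leq1$, and \cref{lem:boundary} applies.

Let $d\geq2$.
We first check that $M(K\setminus U)\subset\mathcal P$.
If $\ell(p)=1$, this is \cref{lem:boundary}.
If some $p_i\in\{0,1\}$, then $\tau_i=0$.
Deleting this coordinate lowers both sides of \cref{eq:t} by one, so $\ell$, $t$ and the other $\tau_j$ are unchanged.
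We apply the induction hypothesis and put $Z_i=p_i$.

Now suppose that $M(p)\notin\mathcal P$ for some $p\in K$.
By separation, there are a symmetric matrix $Q$, a real number $a$ and an $\epsilon>0$ such that
\[
\tr(QA)\geq a\quad\text{for all }A\in\mathcal P,\qquad\tr(QM(p))<a-\epsilon(d+1).
\]
The function $q\mapsto\tr(QM(q))-\epsilon\|q\|^2$ is at least $a-\epsilon(d+1)$ on $K\setminus U$, and is smaller at $p$.
So its minimum over $K$ is attained in $U$.
At that point, the Hessian of $\tr(QM(\cdot))$ is at least $2\epsilon$ times the identity on $\one^\perp$.
This contradicts \cref{lem:hessian}.
\end{proof}

\section{Pointwise approximate Carathéodory theorem}\label{sec:caratheodory}

We write $V\xi=\sum_i\xi_iv_i$.
If $N\in\N^{d+1}$ has sum $k$, then the barycenter $x=VN/k$ satisfies
\begin{equation}\label{eq:reduce}
k(x-y)=V(Z-p),\qquad Z_i=N_i-\lfloor k\lambda_i\rfloor.
\end{equation}
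Here $Z$ is an integer vector with sum $r$.
Every $0/1$ vector with sum $r$ arises in this way.
Both lower bounds rest on the inequality $Z_i(Z_i-1)\geq0$, which we write as
\begin{equation}\label{eq:integer}
(Z_i-p_i)^2\geq w_i+(1-2p_i)(Z_i-p_i).
\end{equation}

\subsection{Proof of the mean-square theorem}\label{subsec:mean}

\begin{proposition}\label{prop:round}
Every $p\in\Delta_{d,r}$ has a design $Z$ such that $\E\|V(Z-p)\|^2\leq\Phi(p)$ for all $v_0,\dots,v_d\in B^d$.
\end{proposition}

\begin{proof}
If $\ell(p)\geq1$, the design of \cref{thm:design} gives
\[
\E\|V(Z-p)\|^2=t\Big(\sum_i\tau_i\|v_i\|^2-\|V\tau\|^2\Big)\leq t.
\]
The case $\ell(p)=0$ is trivial.
If $0<\ell(p)<1$, we use \cref{eq:swap}.
Put $m=\ell(p)/2$, $a=\E[v_I]$ and $b=\E[v_J]$.
By independence, $\E\|v_I-v_J\|^2\leq2-2\langle a,b\rangle\leq2+\frac12\|a-b\|^2$.
Since $m<1/2$ and $\|a-b\|\leq2$,
\begin{align*}
\E\|V(Z-p)\|^2&=m\,\E\|v_I-v_J\|^2-m^2\|a-b\|^2\\
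&\leq2m+m\Big(\frac12-m\Big)\|a-b\|^2\leq4m(1-m)=\Phi(p).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \cref{thm:mean}]
The upper bound follows from \cref{prop:round} and \cref{eq:reduce}.
For the lower bound, we distinguish two cases.

\paragraph{Case 1: $\ell(p)\geq1$ and all $\tau_i<1/2$.}
Let $a_i=\gamma/(1-2\tau_i)$, where $\gamma>0$, and define
\[
v_i=\diag(\sqrt{a_0},\dots,\sqrt{a_d})\,(e_i-\tau).
\]
These vectors are affinely independent and lie in a $d$-dimensional linear subspace, which we identify with $\R^d$.
Their squared norms
\[
\|v_i\|^2=a_i(1-2\tau_i)+\sum_ja_j\tau_j^2=\gamma+\sum_ja_j\tau_j^2
\]
do not depend on $i$.
We choose $\gamma$ so that they equal $1$.
Averaging with the weights $\tau_i$ gives $\sum_ia_i\tau_i(1-\tau_i)=1$.

Let $x$ be a random $k$-fold barycenter with mean $y$.
By affine independence, the vector $Z$ of \cref{eq:reduce} has mean $p$.
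Since $Z-p\in\one^\perp$, \cref{eq:integer,eq:tau} give
\[
k^2\,\E\|x-y\|^2=\sum_ia_i\,\E(Z_i-p_i)^2\geq\sum_ia_iw_i=t.
\]

\paragraph{Case 2: $\ell(p)<1$, or $\ell(p)\geq1$ and some $\tau_j=1/2$.}
In the first situation, let $A=L$, as in \cref{subsec:near}.
In the second, $\ell(p)=1$ and $p_j=1/2$, and we let $A=\{j\}$.
Either way, $\sum_{i\in A}p_i=m$, where $m=\ell(p)/2$.
Fix a unit vector $u$, and take $v_i=u$ for $i\in A$ and $v_i=-u$ otherwise.
Then
\begin{equation}\label{eq:twopoint}
k(x-y)=2\Big(\sum_{i\in A}Z_i-m\Big)u.
\end{equation}
If $\E[x]=y$, the integer $\sum_{i\in A}Z_i$ has mean $m$, so its variance is at least $m(1-m)$.
Hence $k^2\,\E\|x-y\|^2\geq4m(1-m)=\Phi(p)$.
\end{proof}

\begin{remark}
In the extremal simplex of Case~1, disjoint edges are orthogonal.
This simplex is regular only when all the $w_i$ are equal.
\end{remark}

\subsection{Proof of the distance theorem}\label{subsec:det}

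The upper bound in \cref{thm:det} is obtained by moving $p$ before rounding it.
The move creates an error in one direction of $\R^d$.
The next lemma compensates by removing the variance in that direction, at a bounded cost.

\begin{lemma}\label{lem:balanced}
Let $p,q\in\Delta_{d,r}$ and $v_0,\dots,v_d\in B^d$.
Let $u$ be a unit vector and put $g_i=\langle v_i,u\rangle$.
Then some $0/1$ vector $Z$ with sum $r$ satisfies
\[
\|V(Z-p)\|^2\leq\|V(q-p)\|^2+\sum_iq_i(1-q_i)(1-g_i^2)+2.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the vectors $v_i-g_iu$, so that $0\leq G_{ii}\leq1-g_i^2$.
Let $A$ be the matrix $G$ with its diagonal replaced by zeros.

\paragraph{Step 1: Choosing the marginals.}
Let $z$ minimize
\[
F(z)=\|V(z-p)\|^2+\sum_iG_{ii}\,z_i(1-z_i)
\]
over the points $z\in\Delta_{d,r}$ with $\langle g,z\rangle=\langle g,q\rangle$.
Let $T=\{i\mid0<z_i<1\}$.
If $\xi$ is supported on $T$ and orthogonal to $\one$ and $g$, then the second derivative of $F$ along $\xi$ is $2\xi^\top A\xi$, and it is nonnegative.
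So the principal submatrix $A_T$ has at most two negative eigenvalues.
They are at least $-1$, because $G$ is positive semidefinite and $G_{ii}\leq1$.
As $\tr A_T=0$, the positive eigenvalues of $A_T$ have sum at most $2$.

\paragraph{Step 2: Rounding.}
We order the indices so that $g_0\leq\dots\leq g_d$, and round $z$ by ordered pivotal sampling \cite{DevilleTille,Srinivasan}.
That is, we repeatedly take the first two fractional coordinates $i,j$ and move along $\pm(e_i-e_j)$ until one of them reaches $0$ or $1$.
The sign is random, with probabilities that make the mean displacement zero.
The outcome is a design $Z$ for $z$.
Its covariance matrix $\Sigma$ is supported on $T\times T$.

A product of two distinct coordinates is concave along each move, so the off-diagonal entries of $\Sigma$ are nonpositive.
Its row sums vanish and its diagonal entries are at most $1/4$.
Hence its eigenvalues lie in $[0,1/2]$, and Step~1 gives $\tr(A\Sigma)\leq1$.

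The sum of the coordinates $0,\dots,j$ is preserved until at most one of them is fractional.
Therefore $S_j=Z_0+\dots+Z_j$ takes at most two values, which are consecutive, and its standard deviation is at most $1/2$.
Since
\[
\langle g,Z\rangle=g_dr-\sum_{j<d}(g_{j+1}-g_j)S_j,
\]
the standard deviation of $\langle g,Z\rangle$ is at most $(g_d-g_0)/2\leq1$.
Altogether,
\[
\E\|V(Z-p)\|^2=F(z)+\tr(A\Sigma)+\Var\langle g,Z\rangle\leq F(q)+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:det}]
Write $W=W(p)$, $\beta=\beta(p)$ and $h_i=1-2p_i$.
Let $c\in[-1,1]$ be the mean of the $h_i$ with weights $w_i$ (or $c=0$ if $W=0$), and put $f_i=h_i-c$.
Then
\[
|f_i|\leq2,\qquad\sum_iw_if_i=0,\qquad\sum_iw_if_i^2=\beta^2.
\]

\paragraph{Step 1: Upper bound.}
\Cref{thm:mean} gives $\Psi_k(\lambda)\leq\Phi(p)$.
By \cref{lem:phi}, this is at most $W-\beta+4$ when $\beta\leq2$.
Assume that $\beta>2$, and put $b_i=-w_if_i/\beta$.
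Then $\sum_ib_i=0$ and $|b_i|\leq w_i\leq\delta_i$, so $p+b\in\Delta_{d,r}$.
Moreover, $\sum_ih_ib_i=-\beta$.

Given $\sigma\subset B^d$, choose a unit vector $u$ with $Vb=\|Vb\|u$.
Put $g_i=\langle v_i,u\rangle$ and $\gamma=\sum_iw_ig_i^2$.
If $\gamma\geq\beta$, \cref{lem:balanced} with $q=p$ gives a $Z$ with $\|V(Z-p)\|^2\leq W-\gamma+2\leq W-\beta+2$.

If $\gamma<\beta$, we take $q=p+b$ instead.
By the Cauchy--Schwarz inequality, $\|Vb\|^2=\langle g,b\rangle^2\leq\gamma$.
We also have $q_i(1-q_i)\leq w_i+h_ib_i$ and $|h_ib_i|\leq2w_i/\beta$.
So the lemma gives a $Z$ with
\begin{align*}
\|V(Z-p)\|^2&\leq\gamma+\sum_i(w_i+h_ib_i)(1-g_i^2)+2\\
&=W-\beta-\sum_ih_ib_ig_i^2+2\ \leq\ W-\beta+\frac{2\gamma}{\beta}+2\ \leq\ W-\beta+4.
\end{align*}

\paragraph{Step 2: Lower bound.}
Let $\kappa>1$.
By the intermediate value theorem, there are numbers $g_i\in[-1,1]$ such that
\begin{equation}\label{eq:g}
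(1-g_i^2)h_i=c+\kappa g_i.
\end{equation}
Equivalently, $\kappa g_i=f_i-h_ig_i^2$.
Squaring gives
\[
\kappa^2g_i^2=f_i^2+g_i^2\big(h_i^2g_i^2-2h_i^2+2ch_i\big)\leq f_i^2+c^2g_i^2\leq f_i^2+g_i^2.
\]
Hence $\sum_iw_ig_i^2\leq\beta^2/(\kappa^2-1)$.

Consider the unit vectors $v_i=\big(\sqrt{1-g_i^2}\,e_i,\ g_i\big)\in\R^{d+2}$.
Their affine hull has dimension at most $d$ and meets the unit ball in a ball of radius at most $1$.
So they are congruent to a configuration in $B^d$.
Let $Z$ be any integer vector with sum $r$, and put $\omega=\langle g,Z-p\rangle$.
By \cref{eq:integer,eq:g},
\begin{align*}
\|V(Z-p)\|^2&=\sum_i(1-g_i^2)(Z_i-p_i)^2+\omega^2\\
&\geq W-\sum_iw_ig_i^2+\kappa\omega+\omega^2\ \geq\ W-\frac{\beta^2}{\kappa^2-1}-\frac{\kappa^2}{4}.
\end{align*}
We take $\kappa^2=1+2\beta$, or let $\kappa\to1$ if $\beta=0$.
This gives $\Psi_k(\lambda)\geq W-\beta-1/4$.

\paragraph{Step 3: The case $\ell(p)<1$.}
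The vector $Z=\one_H$ has sum $r$, and $\|V(Z-p)\|\leq\ell(p)$ by the triangle inequality.
Conversely, in \cref{eq:twopoint} every $k$-fold barycenter satisfies $k\|x-y\|\geq2m=\ell(p)$.
\end{proof}

\subsection{Relation to cylinder coverings}\label{subsec:cylinder}

The \emph{cylinder} of radius $a$ over a face is the set of points whose orthogonal projection onto the affine hull of the face lies in the face and is at distance at most $a$.
Bárány and Füredi \cite{BaranyFuredi} conjectured that a simplex in $B^d$ is covered by the cylinders of radius $\zeta_{d,k}=\sqrt{(d+1-k)/(dk)}$ over its faces with $k$ vertices.
Tinarrage proved this for $k\leq(d+1)/2$ \cite[Corollary~2]{Tinarrage}.
The full range can be deduced from \cite[Theorem~1]{WangLi}, or from \cref{eq:uniform} by the argument below, so we do not claim it as new.
What \cref{prop:round} adds is a radius adapted to the point.

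\begin{corollary}
Let $\sigma\subset B^d$ be affinely independent, and let $y=\sum_i\lambda_iv_i\in\conv(\sigma)$ have more than $k$ nonzero barycentric coordinates.
Choose $c\geq k$ so that the numbers $p_i=\min\{1,c\lambda_i\}$ have sum $k$.
Then $y$ lies in the cylinder of radius $\sqrt{\Phi(p)}/c\leq\zeta_{d,k}$ over a face with $k$ vertices.
\end{corollary}

\begin{proof}
The number $c$ exists by continuity, and the bound by $\zeta_{d,k}$ follows from \cref{lem:phi}.
Let $Z$ be the design of \cref{prop:round}, and put $x=y+V(Z-p)/c$.
The $i$th barycentric coordinate of $x$ is $Z_i/c$ if $p_i<1$, and $\lambda_i$ if $p_i=1$, in which case $Z_i=1$.
So $x$ lies in a face with $k$ vertices, and $\E\|x-y\|^2\leq\Phi(p)/c^2$.

We finish as in \cite[Corollary~2]{Tinarrage}.
Let $z\neq y$ be a point nearest to $y$ in the union of these faces.
Some vertex $v$ has $\langle y-z,v-z\rangle>0$.
If $z$ lay in a face with fewer than $k$ vertices, we could move it toward $v$ and get closer to $y$.
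Thus $z$ is in the relative interior of a face with $k$ vertices, and $y-z$ is orthogonal to that face.
\end{proof}

\appendix

\section{Notation}\label{sec:notation}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rl}
\hline
\textbf{Symbol}&\textbf{Meaning}\\\hline
$\N$, $e_i$, $\one$&Nonnegative integers, standard basis vectors, all-ones vector\\
$\Delta_{d,r}$&Vectors in $[0,1]^{d+1}$ with sum $r$\\
$w_i$, $W$&The numbers $p_i(1-p_i)$ and their sum\\
$\delta_i$, $\ell$&The numbers $\min\{p_i,1-p_i\}$ and their sum\\
$t$, $\tau$&Solution of \cref{eq:t,eq:tau}\\
$\Phi$, $\Psi_k$&Worst-case mean squared error and squared distance, times $k^2$\\
$\beta$&Weighted spread of the $p_i$ in \cref{thm:det}\\
$V\xi$&The combination $\sum_i\xi_iv_i$\\
$\covrad(X)$&Largest geodesic distance from a point of $S^d$ to $X$\\\hline
\end{tabular}
\end{center}

\section{Additional proofs}\label{sec:additional}

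\subsection{Estimates for the error function}\label{subsec:proof_phi}

\begin{proof}[Proof of \cref{lem:phi}]
Suppose that $\ell=\ell(p)\geq1$.
By \cref{eq:tau}, $t-W(p)=\sum_it\tau_i^2$ and $t\tau_i=w_i/(1-\tau_i)\leq1/2$.
Hence $0\leq t-W(p)\leq1/2$.
For the last inequality we use the triangle inequality in the plane, as in \cite[Section~3.4]{Pinasco}:
\[
(d-1)\sqrt t=\sum_i\sqrt{(t-1)+(1-2p_i)^2}\geq\sqrt{(d+1)^2(t-1)+(d+1-2r)^2}.
\]
Squaring gives $dt\leq r(d+1-r)$.

Suppose now that $\ell<1$.
By \cref{subsec:near}, $\delta(L)=\delta(H)=\ell/2$, so $\sum_i\delta_i^2\leq\ell^2/2$.
Thus $\Phi(p)-W(p)=\ell-\ell^2+\sum_i\delta_i^2$ lies in $[0,1/2]$.
Finally, $\Phi(p)<1\leq r(d+1-r)/d$ if $1\leq r\leq d$, and $\Phi(p)=0$ otherwise.
\end{proof}

\subsection{Convergence of centroid refinement}\label{subsec:centroid}

\begin{proof}[Proof of \cref{cor:iterated} for centroid refinement]
Let $\rho_n=\covrad(X_n)$.
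We keep the notation $y$, $\sigma$, $o$, $\varphi$ from the proof of \cref{thm:contraction}, applied to $X_n$.
Let $a\sin\varphi$ be the distance from $y$ to the circumcenter $(\cos\varphi)\,o$, where $a\in[0,1]$.
By \cref{eq:vertex}, some vertex makes an angle with $y$ of at most
\[
f_1(a,\varphi)=\arcsin\big(\sqrt{1-a^2}\,\sin\varphi\big).
\]
The centroid equals $(y+dz)/(d+1)$, where $z=\sum_i\frac{1-\lambda_i}{d}v_i\in\conv(\sigma)$.
So it is within $\frac{a+d}{d+1}\sin\varphi$ of the circumcenter, and its angle with $y$ is at most
\[
f_2(a,\varphi)=\arctan(a\tan\varphi)+\arctan\Big(\frac{a+d}{d+1}\tan\varphi\Big).
\]
Both functions are nondecreasing in $\varphi$.
Therefore $\rho_{n+1}\leq f(\rho_n)$, where
\[
f(\rho)=\max_{a\in[0,1]}\min\{f_1(a,\rho),f_2(a,\rho)\}.
\]
The function $f$ is continuous.
For $0<\rho<\pi/2$ we have $f(\rho)<\rho$, since $f_2(0,\rho)<\rho$ and $f_1(a,\rho)<\rho$ for $a>0$.
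Hence $\rho_n$ decreases to zero.

By the quoted centroid estimate, $y$ is within $\alpha\sin\varphi$ of a vertex or of the centroid.
Also $\|y\|\geq\cos\varphi$.
For large $n$, this gives $\sin\rho_{n+1}\leq\alpha\sin\rho_n/\cos\rho_n$.
So $\rho_n$ decays geometrically, the product $\prod_n1/\cos\rho_n$ converges, and $\rho_n=O(\alpha^n)$.
\end{proof}

\subsection{Nonexistence of product covariances near a vertex}\label{subsec:necessity}

\begin{proof}[Proof of \cref{thm:design}(ii)]
By \cref{subsec:near}, $\delta(L)=\delta(H)<1/2$ and $|H|=r$.
So both classes contain at least two indices.
Suppose that a design satisfies \cref{eq:product}, and put $C=\sum_ic_i$.
The rows of $\Cov(Z)$ sum to zero, hence
\[
c_i(C-c_i)=\delta_i(1-\delta_i)>0.
\]
For distinct $i,j$ in the same class, the inequality $\E[Z_iZ_j]\geq0$ or $\E[(1-Z_i)(1-Z_j)]\geq0$ gives
\begin{equation}\label{eq:pair}
c_ic_j\leq\delta_i\delta_j.
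\end{equation}
In particular $c_i\leq\delta_i$ for some $i$, and $C-1=(\delta_i-c_i)(1-\delta_i-c_i)/c_i\geq0$.

The function $a\mapsto a(C-a)$ is increasing on $[0,C/2]$, and its value at $\delta_j$ is at least $\delta_j(1-\delta_j)$.
Thus $c_j\leq C/2$ implies $c_j\leq\delta_j$.
Since $C\geq1>\ell(p)$, some index $m$ has $c_m>C/2$.
Let $j\neq m$ be in the same class.
Then $c_j>\delta_j(1-\delta_j)/C$ and $\delta_m<1/2-\delta_j$, so
\[
c_mc_j>\frac{\delta_j(1-\delta_j)}{2}>\delta_m\delta_j.
\]
This contradicts \cref{eq:pair}.
\end{proof}

\end{document}
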